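\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\lat}{\operatorname{l}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
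\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\KD}{K\!D}
\newcommand{\KQ}{K\!Q}
\newcommand{\KA}{K\!A}
\newcommand{\KB}{K\!B}

\title[Lattices of coideal subalgebras]{Lattices of coideal subalgebras of group-theoretical and solvable Kac algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lattice of coideal subalgebras of every group-theoretical Kac algebra. This class contains all $2$-cocycle twists of finite group algebras and all abelian extensions. For twists along a Klein four-group, the answer is given by subgroups and homomorphisms to $SO(3)$, with closed formulas for the Jones projections. We deduce the complete lattices of $\KD(n)$, $\KQ(n)$, $\KA(n)$ and $\KB(n)$ for all $n$, and in particular a conjecture of David and Thi\'ery.

We also prove the Guralnick--Xu version of Wall's conjecture for all solvable Kac algebras, for instance those of dimension $p^aq^b$: the numbers of minimal and of maximal coideal subalgebras are both smaller than the dimension.
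\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite dimensional Kac algebras are the symmetries of the irreducible depth $2$ inclusions of $\mathrm{II}_1$ factors of finite index. Under the Galois correspondence~\cite{NV}, the intermediate subfactors of such an inclusion become the coideal subalgebras of the Kac algebra $K$. They form a finite lattice $\lat(K)$~\cite{Wat}, which is the lattice of subgroups of $G$ when $K=\C[G]$. For general $K$, T.~A.~Azzouz, M.~Ghosh and S.~Palcoux~\cite{AGP} recently bounded its size by $2^{\dim K-1}$.

In~\cite{DT}, M.-C.~David and N.~M.~Thi\'ery study $\lat(K)$ for four families of dimension $4n$: the algebras $\KD(n)$ and $\KQ(n)$ of L.~Vainerman~\cite{Va}, and the algebras $\KA(n)$ and $\KB(n)$ of A.~Masuoka~\cite{Ma}. They reduce the question to $\KD(n)$, a twist of a dihedral group algebra. For $n$ odd, their main theorem lists $\lat(\KD(n))$ up to an undetermined subset. They conjecture that this subset is empty, prove it for $n$ prime, and check it by computer for $n\le 51$. For $n$ even, they obtain the whole lattice when $n\le 8$. They also ask which subgroups keep their Jones projection when a group algebra is twisted.

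R.~Guralnick and F.~Xu~\cite{GX} then parametrized the coideal subalgebras of the Kac algebras of Izumi--Kosaki type, and S.~Burciu~\cite{Bu} those of the cocentral abelian extensions. To our knowledge these are the most general explicit classifications so far. The algebra $\KD(n)$ is such an extension, so its lattice could in principle be extracted from their work by computing cocycles. A general twisted group algebra is not an extension of this kind.

Following G.~E.~Wall, Guralnick and Xu also conjectured that $K$ has fewer than $\dim K$ maximal coideal subalgebras, and likewise for the minimal ones. Wall~\cite{Wal} had proved this for solvable groups, and it is now known to fail for some non solvable groups (see~\cite{Lu}). The papers~\cite{GX,Bu} treat the above extensions when the groups involved are solvable.

Our aim is to remove the extension hypothesis from both results. We describe $\lat(K)$, with its order and its dimensions, for every group-theoretical Kac algebra (Theorem~\ref{thm.main}). We make the answer fully explicit for twists along a Klein four-group (Theorem~\ref{thm.klein}), which settles the four families for all $n$ (Theorem~\ref{thm.KD} and Corollary~\ref{cor.families}). Finally, we prove Wall's bound for every solvable Kac algebra, group-theoretical or not (Theorem~\ref{thm.wall}).

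Our main tool is V.~Ostrik's theory of module categories~\cite{O1,O2}. It was applied to coideal subalgebras in~\cite{EW,VV}, and to intermediate subfactors in~\cite{GS}. We borrow from these works the idea of reading a subalgebra as a factorization of a bimodule. One extreme case of Theorem~\ref{thm.main} is D.~Sage's classification of the invariant subalgebras of a matrix algebra~\cite{Sa}. The algebra of matrix valued functions of Section~\ref{sec.twist} goes back to M.~Movshev~\cite{Mo}. As in~\cite{GX}, the vanishing of a first cohomology group enters the proof of Wall's bound.

In Section~\ref{sec.prelim}, we recall what we need about coideal subalgebras and Jones projections. In Section~\ref{sec.gt}, we classify the coideal subalgebras in the group-theoretical case, and deduce that their number is quasi-polynomial in the dimension.

In Section~\ref{sec.twist}, we answer the question of~\cite{DT} on Jones projections of subgroups, and we treat the twists along a Klein four-group by a direct computation. In Section~\ref{sec.KD}, we specialize to the four families. Section~\ref{sec.wall} is devoted to solvable Kac algebras; it depends only on Section~\ref{sec.prelim}.

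\section{Coideal subalgebras and Jones projections}\label{sec.prelim}

In this section, $K$ is a finite dimensional Kac algebra and $\tr$ is its normalized Haar trace. For fusion categories, we refer to~\cite{EGNO}.

\subsection{Coideal subalgebras}

A \emph{coideal subalgebra} is a unital subalgebra $I$ with $\Delta(I)\subset K\otimes I$. Let $\cC(K)$ be the fusion category of finite dimensional left $K$-comodules. Then $K$ is an algebra in $\cC(K)$, and the coideal subalgebras are its subalgebras in that category. They are connected: $\Hom(\one,I)=\C$.

The next lemma is known (see for example~\cite[\S9]{AGP} for separability). It shows that our definition agrees with that of~\cite{DT}.

\begin{lemma}\label{lem.separable}
A coideal subalgebra $I$ is stable under the involution, and is a separable algebra in $\cC(K)$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(b_i)$ of $I$ in $L^2(K,\tr)$, and write $\Delta(b_i)=\sum_ju_{ij}\otimes b_j$. Applying the invariance of $\tr$ to $b_ib_k^*$ and $b_i^*b_k$ shows that the matrices $(u_{ij})$ and $(u_{ij}^*)$ are unitary. Hence $\sum b_i\otimes b_i^*$ and $\sum b_i^*\otimes b_i$ are coinvariant, and $\sum b_ib_i^*=\sum b_i^*b_i=\dim I$.

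Let $e$ be the orthogonal projection onto $I$, and let $K$ act by left multiplication. Since $b_ie=eb_ie$, the Hilbert--Schmidt norms satisfy
\[
\sum_i\|(1-e)b_i^*e\|^2=\sum_i\|b_i^*e\|^2-\sum_i\|b_ie\|^2=0 .
\]
Thus $b_i^*\in I$. Then $(b_i)$ and $(b_i^*)$ are dual bases of $I$ for a trace, and $(\dim I)^{-1}\sum b_i\otimes b_i^*$ is a coinvariant separability idempotent.
\end{proof}

\subsection{Jones projections}\label{jones}

The map sending $I$ to its Jones projection $p_I$ is an order reversing bijection from $\lat(K)$ onto the set of non zero projections $p$ with $\Delta(p)(1\otimes p)=p\otimes p$. Moreover $\tr(p_I)=1/\dim I$ and $\varepsilon(p_I)=1$. There is also a lattice antiisomorphism $\delta$ from $\lat(K)$ to $\lat(\widehat K)$, with $\dim I\cdot\dim\delta(I)=\dim K$. For these facts, see~\cite{BBS,CKS} and~\cite[\S2]{DT}.

\begin{lemma}\label{lem.jones}
A non zero projection $p$ is a Jones projection if and only if $p\otimes p\le\Delta(p)$.
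\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. By invariance of the trace, $\Delta(p)(1\otimes p)$ has trace $\tr(p)^2$, and so does $\Delta(p)(p\otimes p)=p\otimes p$. The product of the projections $\Delta(p)$ and $(1-p)\otimes p$ thus has trace zero, so it vanishes.
\end{proof}

\section{The group-theoretical Kac algebras}\label{sec.gt}

In this section, we describe $\lat(K)$ in terms of subgroups and projective representations.

\subsection{Notations}\label{gt.notations}

Let $G$ be a finite group and $\omega$ a normalized $3$-cocycle on $G$. We work in the category $\Vect_G^\omega$ of $G$-graded vector spaces with associator $\omega$. A subgroup $L$ and a normalized $2$-cochain $\psi$ on $L$ with $d\psi=\omega|_L$ define an algebra $E=\C_\psi[L]$, with basis $(u_l)$ and product $u_lu_m=\psi(l,m)u_{lm}$. We write $E'=\C_{\psi'}[L']$ for a second such algebra.

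Relative tensor products of bimodules are denoted by juxtaposition. The dual of a bimodule $T$ is $T^\vee$, its component of degree $g$ is $T_g$, and $\dim T$ is its dimension as a vector space. A \emph{$\mu$-representation} is a projective representation with multiplier $\mu$.

Fix $A=\C_\alpha[F]$, and let $\cC$ be the fusion category of $A$-$A$-bimodules. We use the following results of~\cite{O1,O2} (see also~\cite[Ch.~7 and \S9.7]{EGNO}).
\begin{enumerate}
\item[(O1)] The category of $E$-$E'$-bimodules is semisimple, and each simple object is supported on one double coset. The functor $T\mapsto T_1$, where $u_ht=(h\cdot t)u_h$, is an equivalence from the bimodules supported on $LL'$ to the $\psi/\psi'$-representations of $L\cap L'$. For those, $\dim T=|LL'|\dim T_1$. A tensor product over $E$ has dimension $\dim(YT)=\dim Y\dim T/|L|$.
\item[(O2)] The $A$-$E$-bimodules form an indecomposable semisimple module category $\cM_E$ over $\cC$, and every such module category is of this form. The module functors $\cM_E\to\cM_{E'}$ correspond to the $E$-$E'$-bimodules $T$, through $Y\mapsto YT$. If $Y\in\cM_E$ is simple, its internal endomorphism algebra is $YY^\vee$, and $\cM_E$ is equivalent to the category of right $YY^\vee$-modules in $\cC$, with $Y$ going to the regular module.
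\end{enumerate}

The Kac algebra $K$ is \emph{group-theoretical} if $\cC(K)$ is equivalent to such a category $\cC$. The forgetful functor of $\cC(K)$ then defines a module category with a single simple object. By (O2), it is $\cM_B$ for some $B=\C_\beta[\Gamma]$. By (O1), $G=F\Gamma$, and the group $S=F\cap\Gamma$ has a single irreducible $\alpha/\beta$-representation, of degree $\sqrt{|S|}$.

Let $X$ be the simple $A$-$B$-bimodule. For a comodule $V$, composition with $\varepsilon$ identifies $\Hom_{\cC(K)}(V,K)$ with $V^*$. So $K$ is the internal endomorphism algebra of the simple object: $K\cong XX^\vee$ as algebras in $\cC$. In particular $\dim K=|G|$.

For a subgroup $L$, we put $F_L=F\cap L$, $\Gamma_L=\Gamma\cap L$ and $S_L=S\cap L$.

\subsection{The lattice $\lat(K)$}

\begin{definition}
A \emph{datum} $(L,\psi,V,W)$ consists of an algebra $E=\C_\psi[L]$, an irreducible $\alpha/\psi$-representation $V$ of $F_L$, and an irreducible $\psi/\beta$-representation $W$ of $\Gamma_L$, such that
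\[
L=F_L\Gamma_L\qquad\text{and}\qquad [S:S_L]\,\dim V\,\dim W=\sqrt{|S|}.
\]
\end{definition}

We denote by $Y$ the simple $A$-$E$-bimodule with $Y_1=V$, and by $Z$ the simple $E$-$B$-bimodule with $Z_1=W$. There are two operations on data.
\begin{itemize}
\item \emph{Gauge transformation} by $c:L\to\C^*$ with $c(1)=1$. It replaces $(\psi,V,W)$ by $(\psi\,dc,\,V\otimes c^{-1},\,c\otimes W)$, and amounts to rescaling the $u_l$.
\item \emph{Conjugation} by $s\in S$. Let $[s]$ be the one dimensional object of degree $s$. Then $(E,Y,Z)$ is replaced by $([s]\otimes E\otimes[s^{-1}],\,Y\otimes[s^{-1}],\,[s]\otimes Z)$, and $L$ becomes $sLs^{-1}$.
\end{itemize}
Two data are \emph{equivalent} if they are related by these operations and by isomorphisms of $V$ and $W$.

\begin{theorem}\label{thm.main}
Let $K$ be a group-theoretical Kac algebra.
\begin{enumerate}
\item There is a bijection $(L,\psi,V,W)\mapsto I(L,\psi,V,W)$ from the equivalence classes of data onto $\lat(K)$.
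\item The dimension of $I(L,\psi,V,W)$ is $[F:F_L]\,[L:F_L]\,(\dim V)^2$.
\item One has $I(L,\psi,V,W)\subset I(L',\psi',V',W')$ if and only if, after conjugating the first datum by some element of $S$, there is an irreducible $\psi/\psi'$-representation $R$ of $L\cap L'$ with
\[
V'\cong\Ind_{F\cap L\cap L'}^{F\cap L'}(V\otimes R),\qquad
W\cong\Ind_{\Gamma\cap L\cap L'}^{\Gamma\cap L}(R\otimes W').
\]
\end{enumerate}
\end{theorem}

\subsubsection{Technical lemmas}

A \emph{factorization} is a triple $(E,Y,Z)$, where $Y$ is an $A$-$E$-bimodule, $Z$ is an $E$-$B$-bimodule, and $YZ\cong X$. Both $Y$ and $Z$ are then simple.

\begin{lemma}\label{lem.factor}
Each factorization defines a coideal subalgebra $I(E,Y,Z)\cong YY^\vee$, and all coideal subalgebras arise in this way. One has $I(E,Y,Z)\subset I(E',Y',Z')$ if and only if $YT\cong Y'$ and $TZ'\cong Z$ for some $E$-$E'$-bimodule $T$.
\end{lemma}

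\begin{proof}
Let $Y\in\cM_E$ and $Y'\in\cM_{E'}$ be simple, and put $P=YY^\vee$ and $P'=Y'Y'^\vee$. By (O2), the module functors $\cM_E\to\cM_{E'}$ can also be described by the $P$-$P'$-bimodules in $\cC$. A functor sends $Y$ to $Y'$ exactly when its bimodule is $P'$ as a right module. The left action is then given by a unital algebra morphism $P\to P'$. This morphism is determined by the class of the bimodule, because the automorphisms of the right module $P'$ are scalars.

Thus the algebra morphisms $P\to P'$ correspond bijectively to the classes of bimodules $T$ with $YT\cong Y'$, and composition corresponds to the tensor product. These morphisms are injective, since $P$ is a simple right $P$-module. We define $I(E,Y,Z)$ as the image of the morphism $YY^\vee\to XX^\vee=K$ attached to $Z$. The inclusion criterion follows.

Conversely, a coideal subalgebra $I$ is connected and separable. Its right modules therefore form an indecomposable semisimple module category, in which $I$ is simple. By (O2), $I\cong YY^\vee$ for some $E$ and some simple $Y$. The inclusion $I\subset K$ provides $Z$.
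\end{proof}

\begin{lemma}\label{lem.ind}
Let $Y$ be a $\C_{\psi_0}[L_0]$-$E$-bimodule supported on $L_0L$, and $T$ an $E$-$E'$-bimodule supported on $LL'$. Then $(YT)_1$ contains $\Ind_{L_0\cap L\cap L'}^{L_0\cap L'}(Y_1\otimes T_1)$.
\end{lemma}

\begin{proof}
The space $(YT)_1$ is the direct sum of the images of the $Y_x\otimes T_{x^{-1}}$, for $xL\in G/L$. The group $L_0\cap L'$ permutes these summands as it permutes the cosets. The stabilizer of the coset $L$ acts diagonally on $Y_1\otimes T_1$; no associator appears, since $\omega$ is normalized.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm.main}}

\emph{Data are factorizations.} Let $Y$ and $Z$ be simple and supported on $FL$ and $L\Gamma$. Put $V=Y_1$ and $W=Z_1$. We have $\dim X=|F||\Gamma|/\sqrt{|S|}$ and $|F_L||\Gamma_L|=|F_L\Gamma_L||S_L|$, so (O1) gives
\[
\frac{\dim YZ}{\dim X}=\frac{|L|}{|F_L\Gamma_L|}\cdot\frac{[S:S_L]\dim V\dim W}{\sqrt{|S|}} .
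\]
The first factor is at least $1$. So is the second, because $\Ind_{S_L}^S(V\otimes W)$ is a non zero $\alpha/\beta$-representation of $S$. As $X$ is the only simple $A$-$B$-bimodule, $YZ\cong X$ holds if and only if both factors equal $1$, that is, if and only if $(L,\psi,V,W)$ is a datum. We then set $I(L,\psi,V,W)=I(E,Y,Z)$. Its dimension is
\begin{equation}\label{eq.dim}
\frac{\dim YY^\vee}{|F|}=\frac{(\dim Y)^2}{|F||L|},
\end{equation}
which proves (2).

\emph{Surjectivity.} A factorization can be conjugated by any $g\in G$. This does not change its coideal subalgebra: apply Lemma~\ref{lem.factor} to the invertible bimodule $E\otimes[g^{-1}]$. Since $X_1\neq0$, there is $g$ with $Y_g\ne0$ and $Z_{g^{-1}}\ne0$. After conjugation by $g$, the supports of $Y$ and $Z$ are $FL$ and $L\Gamma$. So every coideal subalgebra comes from a datum, and equivalent data give the same one.

\emph{The condition in (3) is necessary.} Let $T$ be as in Lemma~\ref{lem.factor}; it is simple. Since $Y'_1\neq0$, there is $x$ with $Y_x\ne0$ and $T_{x^{-1}}\ne0$. Then $Z_{x^{-1}}\neq0$, because $Z'_1\ne0$. Hence $x\in FL\cap\Gamma L$.

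This intersection is $SL$. Indeed, suppose that $f\in F$ lies in $\Gamma L=\Gamma\Gamma_LF_L$. Then $f=\gamma f_0$ with $\gamma\in\Gamma$ and $f_0\in F_L$, so $\gamma\in S$.

We may change $x$ within $xL$, so we may take $x\in S$. After conjugating the first datum by $x$, we have $T_1\neq0$. Put $R=T_1$. Since $V'$ and $W$ are irreducible, Lemma~\ref{lem.ind} gives the two isomorphisms.

\emph{The condition in (3) is sufficient.} Let $T$ be the simple bimodule with $T_1=R$. By Lemma~\ref{lem.ind}, $Y'\subset YT$ and $Z\subset TZ'$. By (O1) and the formula for $V'$,
\[
\frac{\dim YT}{\dim Y'}=\frac{|L|\,|F\cap L\cap L'|}{|F_L|\,|L\cap L'|}=\frac{|L|}{|F_L(L\cap L')|}.
\]
The representation $\Ind_{S_L}^S(V\otimes W)$ has degree $\sqrt{|S|}$, so it is irreducible. Therefore $W$ is irreducible on $S_L$. As $W$ is induced from $\Gamma\cap L\cap L'$, this forces $\Gamma_L=S_L(\Gamma\cap L\cap L')$. Hence $L=F_L\Gamma_L=F_L(L\cap L')$, and $YT\cong Y'$. Now $Y(TZ')\cong X$, so $TZ'$ is simple and isomorphic to $Z$. Lemma~\ref{lem.factor} gives the inclusion.

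\emph{Injectivity.} Suppose that two data give the same coideal subalgebra, and take $T$ and $R=T_1$ as above. From $YT\cong Y'$ and~\eqref{eq.dim}, we get $\dim T=\sqrt{|L||L'|}$. But $\dim T=|LL'|\dim R$. So $L=L'$ and $\dim R=1$, and (3) says that the data differ by the gauge transformation $R^{-1}$. \qed

\subsection{Special cases}

Abelian extensions are group-theoretical, with $S=1$~\cite{N1}. In that case $V$ and $W$ have degree $1$, and a gauge transformation makes them trivial. We get the following statement, which requires neither $F$ nor $\Gamma$ to be normal; \cite{GX,Bu} treat semi-direct products.

\begin{corollary}
Assume $S=1$. The coideal subalgebras correspond to the pairs of subgroups $F_1\subset F$, $\Gamma_1\subset\Gamma$ such that $L=F_1\Gamma_1$ is a subgroup, together with a cochain $\psi$ on $L$ which extends $\alpha|_{F_1}$ and $\beta|_{\Gamma_1}$ and satisfies $d\psi=\omega|_L$. The cochain is taken modulo the coboundaries of functions equal to $1$ on $F_1\cup\Gamma_1$. The dimension is $[F:F_1]\,|\Gamma_1|$.
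\end{corollary}

If $K$ is a twist of $\C[G]$ by a $2$-cocycle, then $\cC(\widehat K)\simeq\Rep G$. Theorem~\ref{thm.main} applies to $\widehat K$ with $F=G$ and $\omega=\alpha=1$, and it gives $\lat(K)$ through $\delta$. The condition $L=F_L\Gamma_L$ is then automatic. When moreover $\Gamma=G$, one recovers the parametrization of~\cite{Sa}.

\begin{corollary}
A group-theoretical Kac algebra of dimension $N$ has at most $N^{\frac32\log_2N+2}$ coideal subalgebras.
\end{corollary}

\begin{proof}
A subgroup of $G$ is generated by at most $\log_2N$ elements, so there are at most $N^{\log_2N}$ choices for $L$. Up to gauge, there are at most $|H^2(L,\C^*)|$ choices for $\psi$. The Schur multiplier of a group of order $p^a$ has order at most $p^{a(a-1)/2}$~\cite{Gr}, so restriction to Sylow subgroups gives $|H^2(L,\C^*)|\le N^{\frac12\log_2N}$. There remain at most $N$ choices for each of $V$ and $W$.
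\end{proof}

The exponent is optimal up to a constant factor, since $(\Z/2)^r$ has at least $2^{\lfloor r^2/4\rfloor}$ subgroups.

\section{Twisted group algebras}\label{sec.twist}

In this section, $K$ is the $C^*$-algebra $\C[G]$, with its usual trace and the coproduct $\Delta=\Omega\Delta_s(\cdot)\Omega^*$. Here $\Delta_s(g)=g\otimes g$, and
\[
\Omega=\sum_{g,g'}c(g,g')\,g\otimes g'
\]
is a counital unitary $2$-cocycle or pseudo-cocycle making $K$ a Kac algebra~\cite{Va}. For a subgroup $L$, we write $p_L=|L|^{-1}\sum_{l\in L}l$.

\subsection{Jones projections of subgroups}

The following criterion answers the problem of~\cite[\S5.11]{DT}.

\begin{proposition}\label{prop.subgroup}
The projection $p_L$ is a Jones projection of $K$ if and only if the function
\[
c_L(Lx,Ly)=\sum_{g\in Lx,\ g'\in Ly}c(g,g')
\]
on $L\backslash G\times L\backslash G$ is invariant under the diagonal right action of $L$.
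\end{proposition}

\begin{proof}
By Lemma~\ref{lem.jones}, the condition is $(p_L\otimes p_L)\Omega\,\Delta_s(p_L)=(p_L\otimes p_L)\Omega$. It says that $(p_L\otimes p_L)\Omega$ is fixed under right multiplication by each $l\otimes l$. The coefficient of $x\otimes y$ in this element is $|L|^{-2}c_L(Lx,Ly)$.
\end{proof}

\subsection{Twists along a Klein four-group}\label{klein}

In the rest of this section, $H=\{1,t_1,t_2,t_3\}$ is a Klein four-subgroup of $G$, and $\Omega\in\C[H]\otimes\C[H]$ is the cocycle of~\cite[\S A.3]{DT}. With indices modulo $3$, it is given by
\[
c(1,1)=\tfrac58,\qquad c(1,t_j)=c(t_j,1)=c(t_j,t_j)=\tfrac18,\qquad
c(t_j,t_{j+1})=\overline{c(t_{j+1},t_j)}=\tfrac{-1-2i}{8}.
\]
Let $\sigma_j$ be the non trivial character of $H$ with $\sigma_j(t_j)=1$. We endow the functions on $H$ with the product $(f\cdot f')(h)=(f\otimes f')(\Omega\Delta_s(h))$. The unit is the trivial character $1$, and
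\[
\sigma_j\cdot\sigma_j=1,\qquad \sigma_j\cdot\sigma_{j+1}=-\sigma_{j+1}\cdot\sigma_j=-i\,\sigma_{j+2}.
\]
So this algebra is $M_2(\C)$, and the $-\sigma_j$ are the Pauli matrices.

Let $\langle\,,\rangle$ be the bilinear form for which $1,\sigma_1,\sigma_2,\sigma_3$ is orthonormal, and put $\eta=1+\sigma_1+\sigma_2+\sigma_3$. The value of $f$ at $1\in H$ is $\langle f,\eta\rangle$. The group $SO(3)$ acts on $M_2(\C)$ by rotating the $\sigma_j$. Translations define $\rho_0:H\to SO(3)$, where $\rho_0(t_j)$ is the half-turn about $\sigma_j$.

Any finite group of automorphisms of $M_2(\C)$ containing $\rho_0(H)$ lies in $SO(3)$. Indeed, it preserves some scalar product on $\C^2$ up to scalars, and the Pauli matrices preserve only the standard one.

\begin{proposition}\label{prop.klein}
The projection $p_L$ is a Jones projection if and only if either $L\cap H\neq1$, or $L\cap H=1$, $LH$ is a subgroup, and $L$ acts on $L\backslash LH$ by even permutations.
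\end{proposition}

\begin{proof}
Suppose that $t_j\in L$. The twisted product is the pointwise one on $\C1+\C\sigma_j$, so $(p_L\otimes p_L)\Omega=p_L\otimes p_L$, and $c_L$ is invariant.

Suppose that $L\cap H=1$. Then $c_L$ has support $(L\backslash LH)^2$, and $c_L(Lh,Lh')=c(h,h')$. This support is invariant exactly when $LH$ is a subgroup. In that case $L$ fixes the coset $L$ and permutes the three cosets $Lt_j$. A permutation of the $t_j$ preserves $c$ exactly when it is even.
\end{proof}

\subsection{The lattice $\lat(K)$}

\begin{theorem}\label{thm.klein}
The coideal subalgebras of $K$ are the following, without repetition.
\begin{itemize}
\item For each subgroup $M$ with $M\cap H\ne1$, a coideal subalgebra $I(M)$ of dimension $|M|$, with Jones projection $p_M$.
\item For each subgroup $L\supset H$ and each homomorphism $\rho:L\to SO(3)$ extending $\rho_0$, a coideal subalgebra $I(L,\rho)$ of dimension $|L|/4$, with Jones projection
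\[
p_{L,\rho}=\frac1{|L|}\sum_{l\in L}\langle\rho(l)\eta,\eta\rangle\,l .
\]
\end{itemize}
The inclusions are as follows.
\begin{enumerate}
\item[(a)] $I(M)\subset I(M')$ if and only if $M\subset M'$.
\item[(b)] $I(L,\rho)\subset I(L',\rho')$ if and only if $L\subset L'$ and $\rho'$ extends $\rho$.
\item[(c)] $I(M)$ is never contained in $I(L,\rho)$.
\item[(d)] $I(L,\rho)\subset I(M)$ if and only if either $L\subset M$, or, for some $j$, the group $\rho(L)$ preserves the line $\C\sigma_j$ and $M$ contains $L_j=\{l\in L\mid\rho(l)\sigma_j=\sigma_j\}$.
\end{enumerate}
\end{theorem}

\subsubsection{Technical lemma}

Let $\cA$ be the space of functions on $G$, with the product $(f\cdot f')(x)=(f\otimes f')(\Omega\Delta_s(x))$. Right translations are automorphisms of $\cA$. To $f\in\cA$, we attach the map $\varphi:G\to M_2(\C)$ defined by $\varphi(x)(h)=f(hx)$. This identifies $\cA$ with the algebra of maps satisfying
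\[
\varphi(hx)=\rho_0(h)\varphi(x)\qquad(h\in H,\ x\in G),
\]
under pointwise multiplication. One recovers $f$ by $f(x)=\langle\varphi(x),\eta\rangle$.

For a projection $p\in\C[G]$, put $\cA_p=\{f\mid f(px)=f(x)\text{ for all }x\}$. This space has dimension $|G|\tr(p)$.

\begin{lemma}\label{lem.galois}
The map $I\mapsto\cA_{p_I}$ is an antiisomorphism from $\lat(K)$ onto the lattice of unital subalgebras of $\cA$ which are invariant under right translations.
\end{lemma}

\begin{proof}
The invariant subspaces of $\cA$ are the annihilators of the right ideals $(1-p)\C[G]$. So $p\mapsto\cA_p$ is an order isomorphism from projections to invariant subspaces. The space $\cA_p$ is closed under the product if and only if $(p\otimes p)\Omega\Delta_s(1-p)=0$, that is, $p\otimes p\le\Delta(p)$. It contains the unit if and only if $\varepsilon(p)=1$. We conclude by~\ref{jones} and Lemma~\ref{lem.jones}.
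\end{proof}

\subsubsection{Proof of Theorem~\ref{thm.klein}}

Let $\cB$ be an invariant unital subalgebra of $\cA$. The algebra $\{\varphi(x)\mid\varphi\in\cB\}$ does not depend on $x$, and is stable under $\rho_0(H)$. So it is either contained in some $\C1+\C\sigma_j$, or equal to $M_2(\C)$.

In the first case, the functions $f\in\cB$ satisfy $f(t_jx)=f(x)$, and their product is the pointwise one. An invariant algebra of functions for the pointwise product consists of all the functions on some quotient $M\backslash G$. Hence $\cB=\cA_{p_M}$, with $t_j\in M$. Conversely, each $\cA_{p_M}$ with $M\cap H\neq1$ is a commutative subalgebra.

In the second case, all the evaluations $\cB\to M_2(\C)$ are onto. Let $L$ be the set of points whose evaluation has the same kernel as the evaluation at $1$. For $l\in L$, the two evaluations differ by an automorphism $\rho(l)$. By invariance,
\begin{equation}\label{eq.equiv}
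\varphi(lx)=\rho(l)\varphi(x)\qquad(l\in L,\ x\in G).
\end{equation}
It follows that $L$ is a subgroup containing $H$, and that $\rho$ is a homomorphism extending $\rho_0$. By~\ref{klein}, it takes its values in $SO(3)$. Distinct cosets $Lx$ give distinct maximal ideals of $\cB$. By the Chinese remainder theorem, $\cB$ is the algebra $\cB(L,\rho)$ of all the solutions of~\eqref{eq.equiv}. Conversely, each $\cB(L,\rho)$ is an invariant non commutative subalgebra of dimension $4[G:L]$, and it determines $(L,\rho)$.

We now compute the corresponding Jones projection. The four vectors $\frac12\rho_0(h)\eta$ are orthonormal. Summing over the cosets $lH$, we get
\[
\frac1{|L|}\sum_{l\in L}\langle v,\rho(l)\eta\rangle\,\rho(l)\eta=v\qquad(v\in M_2(\C)).
\]
Hence $p=p_{L,\rho}$ satisfies $p^2=p$ and $\rho(p)\eta=\eta$. Its coefficients are real and invariant under $l\mapsto l^{-1}$, so $p=p^*$ and $\rho(p)$ is symmetric. For $\varphi\in\cB(L,\rho)$, we obtain $f(px)=\langle\rho(p)\varphi(x),\eta\rangle=f(x)$. Thus $\cB(L,\rho)\subset\cA_p$. Equality holds because $\tr(p)=4/|L|$.

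By Lemma~\ref{lem.galois}, (a) and (b) are now clear. Item (c) holds because $\cA_{p_M}$ is commutative and $\cB(L,\rho)$ is not. For (d), we must decide when $\cA_{p_M}\subset\cB(L,\rho)$.

If $H\subset M$, the maps $\varphi\in\cA_{p_M}$ are scalar valued, and the inclusion means $L\subset M$. The second alternative of (d) adds nothing here, since it implies $L=L_jH\subset M$.

Suppose that $M\cap H=\{1,t_j\}$. Only the second alternative of (d), for this $j$, can hold. The values of the maps $\varphi\in\cA_{p_M}$ at any given point fill $\C1+\C\sigma_j$. If they satisfy~\eqref{eq.equiv}, then $\rho(L)$ preserves $\C\sigma_j$. Moreover all functions on $M\backslash G$ are then left invariant under $L_j$, so $L_j\subset M$.

Conversely, assume that $\rho(L)$ preserves $\C\sigma_j$. The solutions of~\eqref{eq.equiv} with values in $\C1+\C\sigma_j$ form a subspace of $\cA_{p_{L_j}}$ of dimension $2[G:L]=[G:L_j]$. So $\cA_{p_{L_j}}\subset\cB(L,\rho)$. If $L_j\subset M$, it follows that $\cA_{p_M}\subset\cB(L,\rho)$. \qed

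\section{The Kac algebras $\KD(n)$, $\KQ(n)$, $\KA(n)$ and $\KB(n)$}\label{sec.KD}

In this section, we apply Theorem~\ref{thm.klein} to $\KD(n)$, which is the case
\[
G=D_{2n}=\langle a,b\mid a^{2n}=b^2=1,\ ba=a^{-1}b\rangle,\qquad (t_1,t_2,t_3)=(a^n,b,ba^n).
\]

\subsection{The lattice $\lat(\KD(n))$}

\begin{theorem}\label{thm.KD}
For every $n\ge1$, the coideal subalgebras of $\KD(n)$ are given without repetition by the following table, where $k$ runs over the divisors of $n$.
\[
\begin{array}{l|l|c|l}
 &\text{parameters}&\text{dimension}&\text{Jones projection}\\\hline
Z_k& &2k&p_{\langle a^{n/k}\rangle}\\
D_{k,j}&j\in\Z/(n/k)&4k&p_{\langle a^{n/k},\,ba^j\rangle}\\
O_k^\epsilon&k\text{ odd},\ \epsilon\in\{0,1\}&2k&p_{\langle a^{2n/k},\,ba^{\epsilon n}\rangle}\\
R_{k,\zeta}&\zeta^k=-1&k&p_{k,\zeta}
\end{array}
\]
Here
\[
p_{k,\zeta}=\frac1{2k}\sum_{r=0}^{2k-1}\Big((1+\operatorname{Re}\zeta^r)\,a^{rn/k}-(\operatorname{Im}\zeta^r)\,ba^{rn/k}\Big).
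\]
The inclusions are exactly the following, where $k$ divides $l$:
\begin{itemize}
\item $Z_k\subset Z_l$ and $Z_k\subset D_{l,j}$;
\item $D_{k,i}\subset D_{l,j}$ when $i\equiv j \pmod{n/l}$;
\item $O_k^\epsilon\subset O_l^\epsilon$ and $O_k^\epsilon\subset D_{l,0}$;
\item $R_{k,\zeta}\subset R_{l,\xi}$ when $\xi^{l/k}=\zeta$;
\item $R_{k,\zeta}\subset Z_l$, $R_{k,\zeta}\subset D_{l,j}$ and $R_{k,-1}\subset O_l^\epsilon$.
\end{itemize}
In particular, $|\lat(\KD(n))|=\sum_{k\mid n}(2k+1)+2\,\#\{k\mid n:\ k\text{ odd}\}$.
\end{theorem}

\begin{proof}
The subgroups containing $a^n$ are those of the first two rows. Any other subgroup meeting $H$ non trivially has a rotation group of odd order, and contains exactly one of $b$ and $ba^n$. This gives the third row.

The subgroups containing $H$ are the $L=\langle a^{n/k},b\rangle$. If $\rho$ extends $\rho_0$, the $k$-th power of $\rho(a^{n/k})$ is the half-turn about $\sigma_1$. So $\rho(a^{n/k})$ is the rotation about $\sigma_1$ of angle $\arg\zeta$, for some $\zeta$ with $\zeta^k=-1$. Each such $\zeta$ defines a homomorphism. If $g$ is the rotation of angle $\theta$ about $\sigma_1$, then
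\[
\langle g\eta,\eta\rangle=2+2\cos\theta,\qquad\langle\rho_0(b)g\eta,\eta\rangle=-2\sin\theta .
\]
This gives $p_{k,\zeta}$.

The first four items follow from (a) and (b) in Theorem~\ref{thm.klein}, and the last one from (d). Indeed, the line $\C\sigma_1$ is always preserved, with $L_1=\langle a^{n/k}\rangle$. The lines $\C\sigma_2$ and $\C\sigma_3$ are preserved only when $\zeta=-1$, and then $L_j=\langle a^{2n/k},t_j\rangle$.
\end{proof}

For $n=2,3,4,5,6,8,9$, the formula gives $10,14,19,18,32,36,35$. These are the numbers of vertices in the corresponding figures of~\cite{DT}.

\begin{corollary}
The conjecture of~\cite[\S6.8]{DT} holds: for $n$ odd, the list given there is complete.
\end{corollary}

\begin{proof}
In the notation of~\cite{DT}, the conjecture states that every coideal subalgebra between $I_2$ and $K_4$ has Jones projection $p_{\langle a^{2n/k},b\rangle}$ for some divisor $k$ of $n$. Now $I_2=O_1^0$ and $K_4=O_n^0$, and the interval between them consists of the $O_k^0$.
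\end{proof}

\begin{corollary}
In $\KD(n)$, $p_L$ is a Jones projection if and only if $L\cap H\neq1$ or $|L|$ is odd.
\end{corollary}

\begin{proof}
Suppose that $p_{k,\zeta}=p_L$. The coefficient of $a^{n/k}$ is either $0$ or equal to that of $1$, so $\zeta=-1$. The $p_{k,-1}$ are the projections of the subgroups $\langle a^{2n/k}\rangle$ with $k$ odd, which are all the subgroups of odd order.
\end{proof}

\subsection{The three other families}

Let $n\ge2$. By~\cite[\S9.2]{DT}, $\KA(n)$ is the dual of $\KD(n)$, and $\KB(n)$ is the Kac subalgebra of $\KD(2n)$ with Jones projection $p_{\langle a^2,ba\rangle}$, that is, $D_{n,1}$. Furthermore, $\KQ(n)$ is isomorphic to $\KD(n)$ for $n$ even and to $\KB(n)$ for $n$ odd. Theorem~\ref{thm.KD} thus yields the following.

\begin{corollary}\label{cor.families}
The lattice $\lat(\KA(n))$ is the dual of $\lat(\KD(n))$. The lattice $\lat(\KB(n))$ consists of the elements $Z_k$, $R_{k,\zeta}$ and $D_{k,j}$ of $\lat(\KD(2n))$ with $k\mid n$ and $j$ odd; it has $\sum_{k\mid n}(2k+1)$ elements. The lattice $\lat(\KQ(n))$ is $\lat(\KD(n))$ for $n$ even, and $\lat(\KB(n))$ for $n$ odd.
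\end{corollary}

\section{The solvable Kac algebras}\label{sec.wall}

In this section, we bound the numbers of minimal and of maximal coideal subalgebras, that is, of atoms and of coatoms of $\lat(K)$.

\subsection{Wall's bound}

Following~\cite{ENO}, a fusion category is \emph{solvable} if it is Morita equivalent to a category obtained from $\Vect$ by successive graded extensions by cyclic groups. We call $K$ solvable if $\cC(K)$ is. This covers the group-theoretical Kac algebras with $G$ solvable, and in particular those for which the bound is proved in~\cite{GX,Bu}. It also covers all Kac algebras of dimension $p^aq^b$~\cite[Theorem~1.6]{ENO}.

\begin{theorem}\label{thm.wall}
A solvable Kac algebra $K$ has at most $\dim K-1$ minimal coideal subalgebras, and at most $\dim K-1$ maximal ones. The minimal ones have prime power dimension, and the maximal ones have prime power index.
\end{theorem}

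The bound is attained by $\C[(\Z/2)^r]$. We write $\cD^Q$ for an equivariantization and $\cZ(\cD)$ for the center, and we use the following results.
\begin{enumerate}
\item[(S1)] Solvability passes to Morita equivalent categories, to fusion subcategories, to the center, and from $\cD^Q$ to $\cD$. The category $\Rep Q$ is solvable if and only if $Q$ is~\cite[Proposition~4.5]{ENO}.
\item[(S2)] If $\cD$ is faithfully graded by $U$, then $\Rep U\subset\cZ(\cD)$. If a Tannakian subcategory $\Rep Q$ of $\cZ(\cC)$ embeds in $\cC$ under the forgetful functor, then $\cC$ is a $Q$-equivariantization~\cite[Propositions~2.9 and~2.10]{ENO}.
\item[(S3)] In a non degenerate braided fusion category, the adjoint subcategory is the centralizer of the invertible objects~\cite[Corollary~3.27]{DGNO}.
\item[(S4)] An integral solvable braided fusion category is pointed or contains a non trivial Tannakian subcategory~\cite[Proposition~5.2]{N2}.
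\end{enumerate}

\subsection{A grading after de-equivariantization}

\begin{proposition}\label{prop.structure}
Let $\cC\not\simeq\Vect$ be an integral solvable fusion category. There are a solvable group $Q$, a prime $p$ and a simple faithful $\mathbb F_p[Q]$-module $M$ such that $\cC\simeq\cD^Q$, where $\cD=\bigoplus_{x\in M}\cD_x$ is faithfully graded and $q(\cD_x)=\cD_{qx}$ for $q\in Q$.
\end{proposition}

\begin{proof}
Write $\cC\simeq\cD^Q$ with $|Q|$ maximal. By (S1), $Q$ and $\cD$ are solvable. We claim that either $\cD\simeq\Vect$, or the universal grading group of $\cD$ is non trivial.

Suppose not. Then $\cD$ is not pointed, so neither is $\cZ(\cD)$. Let $\cB$ be the adjoint subcategory of $\cZ(\cD)$; it is integral and solvable. By (S3), its invertible objects centralize one another. Their self-braiding is therefore a homomorphism to $\{\pm1\}$. Its kernel spans a pointed Tannakian subcategory $\cE$, which is stable under all braided autoequivalences of $\cZ(\cD)$.

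Let us check that $\cE$ is non trivial. If $\cB$ is not pointed, (S4) gives $\Rep Q'\subset\cB$ with $Q'$ non trivial and solvable, and a non trivial linear character of $Q'$ lies in $\cE$. If $\cB$ is pointed, take a non invertible simple object $V$ of $\cZ(\cD)$. Then $V\otimes V^*$ is a sum of $(\dim V)^2\ge4$ distinct invertible objects of $\cB$, so the kernel has order at least $2$.

The half-braidings on the unit object of $\cD$ are the characters of the universal grading group, which is trivial. So $\cE$ embeds in $\cD$. Therefore $\cE^Q$ is a Tannakian subcategory of $\cZ(\cC)$ which embeds in $\cC$, and its dimension exceeds $|Q|$. By (S2), this contradicts the choice of $Q$. The claim is proved.

If $\cD\simeq\Vect$, then $\cC\simeq\Rep Q\simeq(\Rep N)^{Q/N}$, where $N$ is a non trivial abelian normal subgroup of $Q$. In that case we replace $(\cD,Q)$ by $(\Rep N,Q/N)$.

So in all cases we may assume that $\cD$ has a non trivial universal grading group $U$. It is solvable by (S1) and (S2), and $Q$ acts on it. Let $M$ be a simple quotient of the $Q$-module $U/[U,U]$, and let $Q_0$ be the kernel of the action on $M$. Then $\cD^{Q_0}$ is faithfully graded by $M$, and $\cC\simeq(\cD^{Q_0})^{Q/Q_0}$.
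\end{proof}

\subsection{The minimal coideal subalgebras}

Let $K\ne\C$ be solvable. Write $\cC(K)=\cD^Q$ as in Proposition~\ref{prop.structure}, and put $m=|M|$.

For a fusion subcategory of $\cC(K)$, the largest subcomodule of $K$ lying in it is a Kac subalgebra, whose dimension is that of the subcategory. Let $K_0$ be the Kac subalgebra attached to $\cD_0^Q$. It is solvable, of dimension $\dim K/m$.

\begin{lemma}\label{lem.pointed}
Let $I$ be a minimal coideal subalgebra not contained in $K_0$, and let $\bigoplus_{x\in M}I_x$ be its underlying algebra in $\cD$. Then each $I_x$ is invertible, and the multiplication maps $I_x\otimes I_y\to I_{x+y}$ are isomorphisms. In particular $\dim I=m$.
\end{lemma}

\begin{proof}
By minimality $I\cap K_0=\C$, so $I_0=\one$. By Lemma~\ref{lem.separable}, the right $I$-modules in $\cD$ form a semisimple category. Let $V$ be a simple subobject of some $I_x$. The endomorphism spaces of the modules $V\otimes I$ and $I$ are $\Hom(V,V\otimes I_0)$ and $\Hom(\one,I_0)$. Both have dimension $1$, so both modules are simple.

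The multiplication $V\otimes I\to I$ is a non zero module map, hence an isomorphism. In degree $x$ it gives $V=I_x$. In degree $0$ it shows that $V$ is invertible. In degree $x+y$ it gives $I_x\otimes I_y\cong I_{x+y}$. The set of $x$ with $I_x\neq0$ is thus a non zero $Q$-stable subgroup of $M$, so it is $M$.
\end{proof}

The $I_x$ are the simple objects of a $Q$-stable pointed subcategory of $\cD$, which we denote by $\cP_I$.

\begin{lemma}\label{lem.count}
Given $\cP$, at most $(m-1)|Q|$ minimal coideal subalgebras $I\not\subset K_0$ satisfy $\cP_I=\cP$.
\end{lemma}

\begin{proof}
Fix one of them, say $I$. Its multiplication and its equivariant structure make $x\mapsto I_x$ a $Q$-equivariant tensor equivalence $\Vect_M\to\cP$. So $\cP^Q$ is the category of $M$-graded vector spaces with a compatible action of $Q$.

Under this equivalence, the Kac subalgebra attached to $\cP^Q$ becomes an $M$-graded algebra $\cK$, on which $Q$ acts by automorphisms. We have $\dim\cK=m|Q|$, and the component $\cK_0$ of degree $0$ has dimension $|Q|$. By Lemma~\ref{lem.pointed}, each coideal subalgebra $J$ to be counted becomes a $Q$-stable twisted group algebra $\bigoplus_x\C v_x\subset\cK$. The relation $v_xv_y=b_J(x,y)v_yv_x$ defines a $Q$-invariant alternating bicharacter $b_J$ of $M$.

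If $Q=1$, then $J=\cK$ and the lemma holds. So assume $Q\neq1$. A minimal normal subgroup of $Q$ is elementary abelian. It has no non zero fixed vector in the simple faithful module $\widehat M$, so its order is prime to $p$. Hence $Q$ is not a $p$-group, and $H^1(Q,\widehat M)=0$ by inflation-restriction.

\emph{Each bicharacter occurs at most $m$ times.} If $b_J=b_{J'}$, then $J$ and $J'$ are isomorphic as graded algebras. The group of graded automorphisms is $\widehat M$, so the two actions of $Q$ differ by a $1$-cocycle with values in $\widehat M$. This cocycle is a coboundary, so $J\cong J'$ as algebras in $\cC(K)$. Now a morphism of algebras $\theta:J\to K$ in $\cC(K)$ satisfies $\theta=(\id\otimes\varepsilon\theta)\Delta$. It is therefore determined by the character $\varepsilon\theta$ of the subalgebra $J$ of $K$. There are at most $\dim J=m$ such characters.

If only one bicharacter occurs, we are done, since $m\le2(m-1)\le(m-1)|Q|$. Suppose that two distinct ones, $b_J$ and $b_{J'}$, occur. Since $M$ is simple, every non trivial invariant alternating bicharacter is non degenerate. In particular $m=p^{2s}$ for some $s\geq1$.

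\emph{There are at most $\sqrt m$ bicharacters.} The invariant alternating forms make up an $\mathbb F_p$-vector space. On this space the Pfaffian is a form of degree $s$ without non trivial zero. By Chevalley's theorem, the dimension of the space is at most $s$.

\emph{The order of $Q$ is at least $2\sqrt m$.} Let $(v_x)$ and $(v'_x)$ be homogeneous bases of $J$ and $J'$. The operators $z\mapsto v_xz{v'_x}^{-1}$ form a projective representation of $M$ on $\cK_0$. Its commutator bicharacter is $b_J/b_{J'}$, which is non degenerate. So all its irreducible components have degree $\sqrt m$, and $\sqrt m$ divides $\dim\cK_0=|Q|$. As $Q$ is not a $p$-group, $|Q|\ge2\sqrt m$.

Altogether, the number of coideal subalgebras to be counted is at most $m\sqrt m\le m|Q|/2\le(m-1)|Q|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.wall}}

We treat the minimal coideal subalgebras by induction on $\dim K$; there are none when $K=\C$. By induction, those contained in $K_0$ have prime power dimension, and there are at most $\dim K/m-1$ of them. The others have dimension $m$, by Lemma~\ref{lem.pointed}.

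Fix $x\ne0$ in $M$. Its $Q$-orbit generates $M$, so the category $\cP_I$ is determined by the isomorphism class of the invertible object $I_x$ of $\cD_x$. The number of such classes is at most the Frobenius--Perron dimension of $\cD_x$, which is $\dim K/(m|Q|)$. By Lemma~\ref{lem.count}, the total number of minimal coideal subalgebras is at most
\[
\frac{\dim K}{m}-1+\frac{\dim K}{m|Q|}\,(m-1)|Q|=\dim K-1 .
\]

Finally, $\cC(\widehat K)$ is Morita equivalent to $\cC(K)$, so $\widehat K$ is solvable. The antiisomorphism $\delta$ turns the result on the minimal coideal subalgebras of $\widehat K$ into the result on the maximal ones of $K$. \qed

\end{document}
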